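\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of homogenization in dynamic random environment]
{A short proof of stochastic homogenization for viscous superquadratic Hamilton-Jacobi equations in dynamic random environment}
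\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jing, Souganidis and Tran on the almost sure homogenization of degenerate viscous Hamilton-Jacobi equations with convex superquadratic Hamiltonians in space-time stationary ergodic environments. The effective Hamiltonian is defined through the slopes at infinity of entire subsolutions, and the convergence is obtained by magnifying a subsolution around a random point. The proof uses neither the subadditive ergodic theorem nor any H\"older or Lipschitz estimate for the solutions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the limit, as $\ep\to0$, of the solution $u^\ep=u^\ep(x,t,\om)$ to
\begin{equation}\label{cauchy}
\left\{
\begin{aligned}
&u^\ep_t-\ep\tr\Big(A\Big(\frac x\ep,\frac t\ep,\om\Big)D^2u^\ep\Big)+H\Big(Du^\ep,\frac x\ep,\frac t\ep,\om\Big)=0&&\text{in }\R^n\times(0,\infty),\\
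&u^\ep=u_0&&\text{on }\R^n\times\{0\}.
\end{aligned}
\right.
\end{equation}
The datum $u_0$ is bounded and uniformly continuous, the matrix $A\ge0$ may degenerate, and $H$ is convex and superquadratic in the gradient. The coefficients are stationary and ergodic in space-time.

Jing, Souganidis and Tran \cite{JST} proved that there is a deterministic convex function $\ol H$ such that, almost surely, $u^\ep$ converges locally uniformly to the solution $\ol u$ of
\begin{equation}\label{hom}
\ol u_t+\ol H(D\ol u)=0\quad\text{in }\R^n\times(0,\infty),\qquad \ol u=u_0\quad\text{on }\R^n\times\{0\}.
\end{equation}
They also identified $\ol H$ in terms of a fundamental solution and of an approximate cell problem. We give a new proof of these three results.

Homogenization of Hamilton-Jacobi equations goes back to Lions, Papanicolaou and Varadhan \cite{LPV}, who treated periodic media. For convex Hamiltonians in time independent random media it is due to Souganidis \cite{So} and Rezakhanlou and Tarver \cite{RT} in the first order case, and to Lions and Souganidis \cite{LS05} and Kosygina, Rezakhanlou and Varadhan \cite{KRV} in the viscous case. Lions and Souganidis \cite{LS10} later found a direct argument that gives convergence in probability. Armstrong and Souganidis \cite{AS} and Armstrong and Tran \cite{AT} obtained almost sure convergence by applying the subadditive ergodic theorem to a metric problem. In time dependent media, Kosygina and Varadhan \cite{KV} treated the Laplacian and Schwab \cite{Sch} treated first order equations.

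For time dependent degenerate diffusions, the only proof known to us is that of \cite{JST}. It applies the subadditive ergodic theorem to a solution with singular initial data. The convergence is made uniform by means of Egoroff's theorem and the H\"older estimates of Cannarsa and Cardaliaguet \cite{CC} and Cardaliaguet and Silvestre \cite{CSi}. It is then carried over to the approximate cell problem by a reversed perturbed test function argument, which involves the exposed points of the epigraph of $\ol H$. A further perturbed test function argument leads to \eqref{cauchy}.

Here we work directly with \eqref{cauchy}. Call $(p,q)$ a \emph{slope} if the equation with $\ep=1$ has a subsolution in $\R^{n+1}$ of the form $p\cdot x+qt+o(|x|+|t|)$. We define $\ol H$ so that $\{q+\ol H(p)\le0\}$ is the set of vectors that are almost surely limits of slopes. The bound $\liminf u^\ep\ge\ol u$ then follows from the perturbed test function method of Evans \cite{Ev}. For the opposite bound we fix $\om$ and magnify $u^\ep$ around a point chosen at random in space-time. As $\ep\to0$ we obtain a random entire subsolution with stationary increments, in an environment with the original law. By Birkhoff's theorem it has a slope. Consequently the averages of $(Du^\ep,u^\ep_t)$ satisfy $q+\ol H(p)\le0$ in the limit. The only estimate needed is a one-sided bound on the increments of subsolutions, which comes from an explicit barrier. It provides the compactness, and it turns bounds on averages into pointwise bounds.

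The closest earlier argument is that of Cardaliaguet and Souganidis \cite{CSo}, which builds on \cite{LS10} and on the work of Damron and Hanson \cite{DH} on Busemann functions. From \cite{DH,CSo} we take the idea of passing to the limit in the joint law of the environment and the increments, and of extracting a random slope. The use of ergodicity in Step 4 of the proof of Proposition \ref{p.key} also has a counterpart in \cite{CSo}. That paper assumes time independence and Lipschitz bounds. It averages over $\om$, and for convex $H$ it obtains convergence in probability. We average over the translates of one typical environment, as in the two-scale convergence of Zhikov and Piatnitski \cite{ZP}. This is why almost sure convergence requires no subadditivity. That one-sided bounds suffice for shape theorems is known for lattice cocycles; see Janjigian and Rassoul-Agha \cite[Appendix B]{JR}.

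Section \ref{s.ass} contains the assumptions and the statements. In Section \ref{s.sub} we define $\ol H$ and prove the upper bound for arbitrary subsolutions. The homogenization theorem is proved in Section \ref{s.hom}. In Section \ref{s.form}, which is not needed for that theorem, we recover the two descriptions of $\ol H$ mentioned above.

\subsection*{Notations}
Points of $\R^{n+1}$ are written $z=(x,t)$ or $\zeta=(y,s)$, and $\nabla=(D,\partial_t)$. The open ball in $\R^{n+1}$ with center $z$ and radius $r$ is $B_r(z)$. Matrices carry the Frobenius norm. A \emph{smooth density} is a nonnegative $\rho\in C_c^\infty(\R^{n+1})$ with integral one. The half-relaxed limits of a locally uniformly bounded sequence $(u_k)$ are
\[
u^*(z)=\limsup_{k\to\infty,\ z'\to z}u_k(z'),\qquad u_*(z)=\liminf_{k\to\infty,\ z'\to z}u_k(z').
\]
If they coincide, then $u_k$ converges locally uniformly.

\section{Assumptions, the maximal subsolutions, and the main results}\label{s.ass}

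\subsection{The setting and the assumptions}
Let $(\tau_z)_{z\in\R^{n+1}}$ be a group of measure preserving maps of a probability space $(\Om,\cF,\bP)$ such that every invariant event has probability $0$ or $1$. Let $A=\sigma\sigma^T$, where $\sigma=\sigma(z,\om)$ is an $n\times m$ matrix. We say that (A) holds if, in this setting,
\begin{itemize}
\item[(A1)] $\sigma$ and $H=H(p,z,\om)$ are jointly measurable;
\item[(A2)] $\sigma(z+\zeta,\om)=\sigma(z,\tau_\zeta\om)$ and $H(p,z+\zeta,\om)=H(p,z,\tau_\zeta\om)$;
\item[(A3)] $\sigma(\cdot,\om)$ and $H(p,\cdot,\om)$ are bounded Lipschitz functions for each $p$ and $\om$;
\item[(A4)] $C_0^{-1}|p|^\gamma-C_0\le H(p,z,\om)\le C_0(|p|^\gamma+1)$ for some constants $\gamma>2$ and $C_0\ge1$;
\item[(A5)] $H$ is convex in $p$.
\end{itemize}
We set $\gamma'=\gamma/(\gamma-1)\in(1,2)$. By (A3)--(A5), $H$ is continuous in $(p,z)$, and we use no other regularity of $H$. The random variable $\sup|\sigma|+\operatorname{Lip}\sigma$ is invariant. After removing an invariant null set, we may assume that it equals a constant $\Lambda$.

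\begin{remark}
These are the hypotheses of \cite{JST}. The boundedness of $\sigma$ is not spelled out there, but it is used, for instance in \cite[Lemma 3.2]{JST}, and it cannot be omitted. Indeed, let $H=|p|^\gamma$ and $\sigma=d(t)\,Id$, where $d$ is the distance to a stationary renewal process whose gaps exceed $r\ge1$ with probability $r^{-5/4}$. By the law of large numbers and the Borel-Cantelli lemma, $[0,N]$ contains a gap longer than $N^{3/4}$ for all large $N$. Hence $\ep^2\int_0^{t/\ep}d(s)^2ds\to\infty$ for all $t>0$. If $u_0\ge0$ is nonzero and compactly supported, comparison with the heat equation gives $u^\ep(\cdot,t)\to0$ for all $t>0$, so the limit is discontinuous at $t=0$.
\end{remark}

\subsection{The maximal subsolutions}
A \emph{subsolution} is always a locally bounded, upper semicontinuous viscosity subsolution. It is \emph{entire} if its domain is $\R^{n+1}$. Omitting $\om$, we write the equation as
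\begin{equation}\label{E}
u_t-\ep\tr\big(A(z/\ep)D^2u\big)+H(Du,z/\ep)=0.\tag{$E_\ep$}
\end{equation}
Thus $w$ is a subsolution of $(E_1)$ if and only if $\ep w(\cdot/\ep)$ is a subsolution of \eqref{E}.

Two further functions appear in \cite{JST}. The fundamental solution $\cL(\cdot\,;\zeta)$ with vertex $\zeta=(y,s)$ solves $(E_1)$ for $t>s$, with initial value $0$ at $y$ and $+\infty$ elsewhere. For $p\in\R^n$, the approximate corrector $w^\ep$ is the bounded solution to
\begin{equation}\label{cell}
\ep w^\ep+w^\ep_t-\tr\big(A(z)D^2w^\ep\big)+H(p+Dw^\ep,z)=0\quad\text{in }\R^{n+1}.
\end{equation}
We use only the following properties of the three solutions.
\begin{itemize}
\item[(M1)] $u^\ep$ is the largest subsolution of \eqref{E} in $\{t>0\}$ that is upper semicontinuous up to $t=0$, bounded on each strip $\R^n\times[0,T]$, and at most $u_0$ at $t=0$.
\item[(M2)] $\cL(\cdot\,;\zeta)$ is a subsolution of $(E_1)$ in $\{t>s\}$ with $\limsup_{t\downarrow s}\cL(y,t;\zeta)\le0$. Moreover, $\cL(\cdot\,;\zeta)\ge w-w(\zeta)$ for each entire subsolution $w$ of $(E_1)$ with at most linear growth.
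\item[(M3)] $w^\ep$ is the largest bounded subsolution of \eqref{cell}.
\end{itemize}
These are instances of the comparison principle, which in \cite{JST} is part of the standing well-posedness of the three problems. Independently of comparison, they hold for the solutions given by Perron's method \cite{Is}, that is, for the upper semicontinuous envelope of the supremum of all subsolutions with the stated data. This is because the upper bounds \eqref{barrier}, \eqref{Lbound} and \eqref{Wbound} below hold for each such subsolution. Solutions are defined in this way in \cite{AT}.

We use three standard facts about viscosity solutions. See \cite[Sections 3, 4 and 6]{CIL} for the first two and \cite{BCD,Ba} for the third.
\begin{itemize}
\item[(V1)] The upper semicontinuous envelope of a locally bounded supremum of subsolutions is a subsolution. If $u_k$ are locally uniformly bounded subsolutions of equations whose coefficients converge locally uniformly, then $u^*$ is a subsolution of the limit equation.
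\item[(V2)] Let $f,g$ be upper semicontinuous and let $f+g$ have a strict local maximum at $z_0$. Then there are $z_k,z_k'\to z_0$ with $k|z_k-z_k'|^2\to0$, and symmetric matrices $X_k,Y_k$, such that, for large $k$,
\[
(k(z_k-z_k'),X_k)\in\ol J^{2,+}f(z_k),\qquad(k(z_k'-z_k),Y_k)\in\ol J^{2,+}g(z_k'),
\]
and $X_kh\cdot h+Y_kh'\cdot h'\le3k|h-h'|^2$ for all vectors $h,h'$.
\item[(V3)] Let $\ol H:\R^n\to\R$ be convex and superlinear, with Legendre transform $\ol L$. The solution to \eqref{hom} is $\ol u(x,t)=\inf_y\{u_0(y)+t\ol L((x-y)/t)\}$. It lies below every lower semicontinuous supersolution that is bounded on strips and at least $u_0$ at $t=0$.
\end{itemize}

\subsection{Main theorems}
The next three statements are Theorems 2.1--2.3 of \cite{JST}. The event $\widetilde\Om$ of probability one and the deterministic convex function $\ol H:\R^n\to\R$ are the same in all three, and are constructed in Lemma \ref{l.H}. The functions $\ol H$ and $\ol L$ are Legendre transforms of each other.

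\begin{theorem}\label{t.L}
Assume {\upshape(A)} and let $\om\in\widetilde\Om$. Then, uniformly for $(z,\zeta)$ in compact subsets of $\{t>s\}$,
\[
\lim_{\ep\to0}\ep\cL\Big(\frac z\ep;\frac\zeta\ep\Big)=(t-s)\,\ol L\Big(\frac{x-y}{t-s}\Big).
\]
\end{theorem}

The second statement is the homogenization theorem.

\begin{theorem}\label{t.hom}
Assume {\upshape(A)} and let $\om\in\widetilde\Om$. For every $u_0\in{\rm BUC}(\R^n)$, $u^\ep\to\ol u$ locally uniformly in $\R^n\times[0,\infty)$ as $\ep\to0$.
\end{theorem}

\begin{theorem}\label{t.cell}
Assume {\upshape(A)} and let $\om\in\widetilde\Om$. For all $p\in\R^n$ and $R>0$,
\[
\lim_{\ep\to0}\ \sup_{|z|\le R/\ep}\big|\ep w^\ep(z)+\ol H(p)\big|=0.
\]
\end{theorem}

\section{The large scale behavior of subsolutions}\label{s.sub}

An \emph{environment} is a deterministic pair $a=(\sigma,H)$ of continuous functions that satisfies (A4), (A5) and $\sup|\sigma|+\operatorname{Lip}\sigma\le\Lambda$. Under locally uniform convergence the environments form a Polish space $\cX$. The translations, still denoted by $\tau_z$, act continuously on $\cX$. Let $a_\om$ be the environment determined by $\om$. Its law $\mu$ is invariant and ergodic.

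We begin with two deterministic lemmas, valid in every environment. The first is well known.

\begin{lemma}\label{l.convex}
If $u_1,u_2$ are subsolutions of \eqref{E} in an open set and $0<\lambda<1$, then so is $u=\lambda u_1+(1-\lambda)u_2$.
\end{lemma}

\begin{proof}
We may take $\ep=1$. Let $\phi$ be smooth and let $u-\phi$ have a strict local maximum at $z_0$. Choose $b\in\partial_pH(D\phi(z_0),z_0)$ and set $\ell(z)=\sup_p(b\cdot p-H(p,z))$, which is continuous by (A4). Both $u_i$ satisfy the linear inequality $\partial_tu_i-\tr(AD^2u_i)+b\cdot Du_i\le\ell$ in the viscosity sense. Apply (V2) to $f=\lambda u_1-\phi$ and $g=(1-\lambda)u_2$, taking for $h,h'$ corresponding columns of $\sigma(z_k),\sigma(z_k')$ with zero time component. When the two linear inequalities are added, the terms containing $k(z_k-z_k')$ cancel, and
\[
\big(\phi_t-\tr(AD^2\phi)+b\cdot D\phi\big)(z_k)\le\lambda\ell(z_k)+(1-\lambda)\ell(z_k')+3k\Lambda^2|z_k-z_k'|^2.
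\]
Let $k\to\infty$ and use $b\cdot D\phi(z_0)-\ell(z_0)=H(D\phi(z_0),z_0)$.
\end{proof}

The second lemma bounds increments forward in time, and it is the only place where $\gamma>2$ matters. It is a local form of the bound on the fundamental solution in \cite[Proposition 6.9]{LS05}. We prove it with a barrier that blows up at the boundary, in the manner of Lasry and Lions \cite{LL}.

\begin{lemma}\label{l.one}
There is $C_1=C_1(n,\gamma,C_0,\Lambda)$ with the following property. Let $z=(x,t)$ with $t>0$, and let $u$ be a subsolution of \eqref{E} in a neighborhood of the set
$\zeta+\{(x',t'):0\le t'\le t,\ |x'-t'x/t|\le\sqrt{\ep t'}\}$. Then
\begin{equation}\label{one}
u(\zeta+z)-u(\zeta)\le c_\ep(z):=C_1\big(t+|x|^{\gamma'}t^{1-\gamma'}+\ep^{\gamma'/2}t^{1-\gamma'/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $c_\ep=\ep c_1(\cdot/\ep)$, we may assume that $\ep=1$, $\zeta=0$ and $u(0)=0$. Write the given point as $(Tv,T)$. By Young's inequality there is $N=C(1+|v|^{\gamma'})>0$ such that
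$H(p,\cdot)-v\cdot p+N>|p|^\gamma/(2C_0)$ for all $p$. Let $\beta=1-\gamma'/2>0$ and $G(y)=-\log(1-|y|^2)\ge0$. In the region where $t>0$ and $|x-tv|<\sqrt t$, define
\[
\psi(x,t)=t^\beta\big(G(y)+M\big)+Nt,\qquad y=\frac{x-tv}{\sqrt t}.
\]
We have $D\psi=t^{\beta-1/2}DG$, $D^2\psi=t^{\beta-1}D^2G$ and
$\psi_t+v\cdot D\psi=t^{\beta-1}(\beta(G+M)-\frac12y\cdot DG)+N$.
Since $(\beta-\frac12)\gamma=\beta-1$, it follows that
\[
\psi_t-\tr(AD^2\psi)+H(D\psi,\cdot)>t^{\beta-1}\Big(\beta M+\frac{|DG|^\gamma}{2C_0}-\frac{|DG|}2-\Lambda^2|D^2G|\Big).
\]
As $|y|\to1$, $|DG|$ is of order $(1-|y|)^{-1}$ and $|D^2G|$ is of order $(1-|y|)^{-2}$. Because $\gamma>2$, the right side is positive for a large $M=M(n,\gamma,C_0,\Lambda)$.

Take $T'$ slightly larger than $T$ and $\eta>0$. The function $u-\psi-\eta/(T'-t)$ has no local maximum in $\{0<t<T',\ |x-tv|<\sqrt t\}$. Its upper limit at the origin is at most $0$, and it tends to $-\infty$ at every other boundary point. Hence it is nonpositive. Letting $\eta\to0$ gives $u(Tv,T)\le MT^\beta+NT$.
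\end{proof}

For $\delta>0$, let $\Gamma_\delta=B_{\delta/2}((0,\delta))$. On this ball $|x|\le t\le3\delta/2$, so
\begin{equation}\label{small}
c_\ep\le4C_1\delta\quad\text{on $\Gamma_\delta$, for all sufficiently small $\ep$.}
\end{equation}

\subsection{The effective Hamiltonian}
For $a\in\cX$, let $K(a)$ be the set of $P\in\R^{n+1}$ such that $(E_1)$, in the environment $a$, has an entire subsolution $w$ with
\[
w(z)=P\cdot z+o(|z|)\quad\text{as }|z|\to\infty.
\]
Equivalently, $\ep w(z/\ep)\to P\cdot z$ locally uniformly as $\ep\to0$. We call $P$ the \emph{slope} of $w$. Note that $K(\tau_za)=K(a)$. Define
\[
K=\big\{P\in\R^{n+1}:\ P\in\ol{K(a)}\text{ for all $a$ outside a $\mu$-null set}\big\}.
\]
No measurable choice of $w$ is required.

\begin{lemma}\label{l.H}
Assume {\upshape(A)}. There is a convex function $\ol H$, satisfying the bounds in {\upshape(A4)}, such that $K=\{(p,q):q+\ol H(p)\le0\}$. There is also $\widetilde\Om\in\cF$ with $\bP(\widetilde\Om)=1$ such that, for all $\om\in\widetilde\Om$,

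\noindent{\upshape(i)} every $(p,q)$ with $q+\ol H(p)<0$ belongs to $K(a_\om)$, and

\noindent{\upshape(ii)} if $Z$ is a random point of $\R^{n+1}$ with a smooth density, then the law of $\tau_{Z/\ep}a_\om$ converges weakly to $\mu$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Each $K(a)$ is convex by Lemma \ref{l.convex}. It is stable under decreasing $q$, since $w-rt$ is a subsolution whenever $w$ is and $r\ge0$. Moreover,
\[
\{q+C_0(|p|^\gamma+1)\le0\}\subset K(a)\subset\{q+C_0^{-1}|p|^\gamma-C_0\le0\}.
\]
For the first inclusion take $w$ linear. For the second, test $\ep w(z/\ep)$ with $P\cdot z+|z|^2$ near the origin and let $\ep\to0$. The set $K$ inherits these properties, and it is closed because a countable union of null sets is null. The first claim follows with $\ol H(p)=-\max\{q:(p,q)\in K\}$.

Using a countable dense subset of $K$, we see that $K\subset\ol{K(a_\om)}$ almost surely. A convex subset of $\R^{n+1}$ has the same interior as its closure, and (i) follows.

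For a bounded continuous $f$ on $\cX$, the multiparameter ergodic theorem \cite[Theorem 7.2]{JKO} states that, almost surely, $z\mapsto f(\tau_{z/\ep}a_\om)$ converges weakly in $L^2_{\rm loc}$ to $\int f\,d\mu$. Applying it to a countable family of functions that determines weak convergence of probability measures on $\cX$, we get (ii).
\end{proof}

The Legendre transform of $\ol H$ is finite and convex, hence continuous, and
\begin{equation}\label{Lbar}
\ol L(v)=\sup_{p\in\R^n}\big(p\cdot v-\ol H(p)\big)=\sup_{P\in K}P\cdot(v,1).
\end{equation}

\subsection{Averages of subsolutions}
The next proposition is the core of the proof. It says that weak limits of subsolutions satisfy $u_t+v\cdot Du\le\ol L(v)$ in the sense of distributions.

\begin{proposition}\label{p.key}
Assume {\upshape(A)} and fix $\om\in\widetilde\Om$. Let $\ep_k\to0$, and let $u_k$ be locally uniformly bounded subsolutions of $(E_{\ep_k})$ in an open set $U$. Then, for every smooth density $\rho$ supported in $U$ and every $v\in\R^n$,
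\[
\limsup_{k\to\infty}\Big(-\int u_k\,(v,1)\cdot\nabla\rho\Big)\le\ol L(v).
\]
\end{proposition}

\begin{proof}
After shrinking $U$, we may assume that the $u_k$ are uniformly bounded. We extend them by zero outside $U$. Passing to a subsequence that realizes the upper limit, we may also assume that $-\int u_k\nabla\rho\to P$. We must show that $P\cdot(v,1)\le\ol L(v)$.

\medskip
{\itshape Step 1: Magnification around a random point.}
Let $Z$ have density $\rho$, and set
\[
a_k=\tau_{Z/\ep_k}a_\om,\qquad w_k(z)=\frac{u_k(Z+\ep_kz)-u_k(Z)}{\ep_k}.
\]
Since $\om$ is fixed, $Z$ is the only source of randomness. For some $r>0$ and every value of $Z$ in the support of $\rho$, the function $w_k$ is a subsolution of $(E_1)$ in the environment $a_k$ on $B_{r/\ep_k}(0)$.

Write $\theta_hw=w(h+\cdot)-w(h)$. For fixed $z=(x,t)$ and $h$ in $\R^{n+1}$ we have the following.
\begin{itemize}
\item[(a)] If $t>0$, then $w_k(z)\le c_1(z)$ for large $k$, by Lemma \ref{l.one}.
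\item[(b)] $\E w_k(z)=\int u_k(\zeta)\,\ep_k^{-1}\big(\rho(\zeta-\ep_kz)-\rho(\zeta)\big)\,d\zeta\to P\cdot z$.
\item[(c)] Replacing $Z$ by $Z+\ep_kh$ turns $w_k$ into $\theta_hw_k$. So the laws of these two functions differ in total variation by at most $\|\rho(\cdot-\ep_kh)-\rho\|_{L^1}\to0$.
\end{itemize}
By (a) and (b), $w_k(z)$ is bounded in $L^1$ when $t>0$. For general $z$, choose $h$ such that $h$ and $h-z$ have positive time components. The identity
\begin{equation}\label{cocycle}
w_k(z)=w_k(h)-(\theta_zw_k)(h-z)
\end{equation}
and (c) show that $w_k(z)$ is tight. In view of Lemma \ref{l.H}(ii), the pairs $(a_k,w_k|_{\Q^{n+1}})$ are therefore tight in the Polish space $\cX\times\R^{\Q^{n+1}}$. By Prokhorov's theorem, a subsequence converges in law to a pair $(a,\xi)$. Let $\nu$ be the law of this pair.

The law of $a$ is $\mu$, and $\xi(0)=0$. By (c), $\theta_h$ preserves the law of $\xi$ for each $h\in\Q^{n+1}$. By (a), (b) and Fatou's lemma,
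\begin{equation}\label{fatou}
\xi(z)\le c_1(z)\ \text{ a.s.}\quad\text{and}\quad\E\xi(z)\ge P\cdot z\qquad\text{for rational $z$ with $t>0$}.
\end{equation}
Together with \eqref{cocycle}, written for $\xi$, this shows that $\xi(z)$ is integrable for all rational $z$.

\medskip
{\itshape Step 2: The limit has a random slope.}
Let $z,h\in\Q^{n+1}$. For positive integers $j$ we have $\xi(jz)=\sum_{i=0}^{j-1}(\theta_z^i\xi)(z)$. By Birkhoff's theorem, $\xi(jz)/j$ converges almost surely and in $L^1$ to a function $S_z$ of $\xi$, and $\E S_z=\E\xi(z)$. The difference
\[
(\theta_h\xi)(jz)-\xi(jz)=(\theta_{jz}\xi)(h)-\xi(h)
\]
is bounded in $L^1$ uniformly in $j$. Hence $S_z\circ\theta_h=S_z$ almost surely for every rational $h$, and so
\[
\E\big|j^{-1}(\theta_{jh}\xi)(jz)-S_z\big|=\E\big|j^{-1}\xi(jz)-S_z\big|\to0.
\]
Dividing $\xi(jh+jz)=\xi(jh)+(\theta_{jh}\xi)(jz)$ by $j$, we obtain $S_{h+z}=S_h+S_z$ almost surely. An additive function on $\Q^{n+1}$ is linear. Thus there is an integrable random vector $S=S(\xi)$ such that, almost surely,
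\begin{equation}\label{rays}
\xi(jz)/j\to S\cdot z\quad\text{for all }z\in\Q^{n+1}.
\end{equation}
By \eqref{fatou} and the density of the rationals,
\begin{equation}\label{mean}
P\cdot(v,1)\le\E\big[S\cdot(v,1)\big].
\end{equation}
Let $\cG$ be the set of pairs in the support of $\nu$ that satisfy \eqref{rays}. It is a Borel set, and $\nu(\cG)=1$.

\medskip
{\itshape Step 3: $S(\xi)\in K(a)$ for every $(a,\xi)\in\cG$.}
Fix such a pair. For large $k$, each of its neighborhoods contains $(a_k,w_k|_{\Q^{n+1}})$ with positive probability. Along a subsequence we can therefore choose a value of $Z$ in the support of $\rho$ for each $k$, so that $a_k\to a$ and $w_k\to\xi$ pointwise on $\Q^{n+1}$.

If $z^\pm=(x^\pm,t^\pm)$ are rational, Lemma \ref{l.one} gives
\[
w_k(z^+)-c_1(z^+-z)\le w_k(z)\le w_k(z^-)+c_1(z-z^-)
\]
on any compact subset of $\{t^-<t<t^+\}$, once $k$ is large. So the $w_k$ are locally uniformly bounded. By (V1), $w^*$ is an entire subsolution of $(E_1)$ in the environment $a$. Moreover,
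\begin{equation}\label{sandwich}
\xi(z^+)-c_1(z^+-z)\le w^*(z)\le\xi(z^-)+c_1(z-z^-)\qquad\text{if }t^-<t<t^+.
\end{equation}
Now let $z_j\to z$ in $\R^{n+1}$ and $\delta>0$. Choose rational $z^\pm$ such that $z^+-z$ and $z-z^-$ lie in $\Gamma_\delta$. Apply \eqref{sandwich} to $jz^-$, $jz_j$ and $jz^+$, and divide by $j$. Since $j^{-1}c_1(j\,\cdot)=c_{1/j}$, it follows from \eqref{small} and \eqref{rays} that every limit point of $w^*(jz_j)/j$ lies between $S\cdot z^+-4C_1\delta$ and $S\cdot z^-+4C_1\delta$. Letting $\delta\to0$, we get $w^*(jz_j)/j\to S\cdot z$. Thus $w^*(jz)/j\to S\cdot z$ locally uniformly in $z$, and $w^*$ has slope $S$.

\medskip
{\itshape Step 4: $S\in K$ almost surely.}
Let $P'$ be in the support of the law of $S$, and let $\delta>0$. The Borel set $\cG\cap\{S\in B_\delta(P')\}$ has positive $\nu$-measure, so it contains a compact set of positive measure. The projection $F$ of this set on $\cX$ is compact, and $\mu(F)>0$. The set $\bigcup_z\tau_zF$ is invariant and is a countable union of compact sets. By ergodicity it has full measure. For every $a$ in it, $K(a)$ meets $B_\delta(P')$, by Step 3 and the translation invariance of $K(a)$. Letting $\delta\to0$ along a sequence, we find that $P'\in K$.

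Hence $S\in K$ almost surely, and \eqref{mean} and \eqref{Lbar} give $P\cdot(v,1)\le\ol L(v)$.
\end{proof}

Lemma \ref{l.one} converts this into a pointwise statement.

\begin{corollary}\label{c.upper}
In the setting of Proposition \ref{p.key}, let $r>0$ and suppose that $U$ contains the segment from $z$ to $z'=z+r(v,1)$. Then
\[
u^*(z')\le u^*(z)+r\ol L(v).
\]
\end{corollary}

\begin{proof}
Let $\delta$ be small, let $\rho_\delta$ be a smooth density supported in $\Gamma_\delta$, and set $m_k=u_k*\rho_\delta$. The function $\rho(\zeta)=r^{-1}\int_0^r\rho_\delta(z+\lambda(v,1)-\zeta)\,d\lambda$ is a smooth density supported in $U$. By Proposition \ref{p.key},
\[
m_k(z')-m_k(z)=-r\int u_k\,(v,1)\cdot\nabla\rho\le r\ol L(v)+o(1).
\]
By \eqref{one} and \eqref{small}, $u_k\le m_k+4C_1\delta$ near $z'$ for large $k$. The $m_k$ are Lipschitz there, uniformly in $k$. Therefore
\[
u^*(z')\le\limsup_{k\to\infty}m_k(z)+r\ol L(v)+4C_1\delta\le\sup_{B_{2\delta}(z)}u^*+r\ol L(v)+4C_1\delta.
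\]
Let $\delta\to0$ and use the upper semicontinuity of $u^*$.
\end{proof}

\section{The proof of Theorem \ref{t.hom}}\label{s.hom}

For the lower bound we need a perturbed test function. Building it as a convex combination avoids any gradient bound.

\begin{lemma}\label{l.test}
Assume {\upshape(A)} and fix $\om\in\widetilde\Om$. Let $\phi$ be smooth, with $\phi_t+\ol H(D\phi)<0$ at $z_0$. Then there are a ball $B$ centered at $z_0$ and, for small $\ep$, subsolutions $\phi^\ep$ of \eqref{E} in $B$ that converge to $\phi$ uniformly in $B$.
\end{lemma}

\begin{proof}
Let $P_0=(0,-C_0-1)$, and define $P=(p,q)$ by $\nabla\phi(z_0)=(1-\lambda)P+\lambda P_0$. Fix $\lambda\in(0,1)$ so small that $q+\ol H(p)<0$. By Lemma \ref{l.H}(i), there is an entire subsolution $w$ of $(E_1)$ with slope $P$.

The smooth function $\chi(z)=\lambda^{-1}(\phi(z)-(1-\lambda)P\cdot z)$ satisfies $\nabla\chi(z_0)=P_0$. Hence $\chi_t+C_0(|D\chi|^\gamma+1)\le-\frac12$ in a ball $B$ centered at $z_0$, and $\chi$ is a subsolution of \eqref{E} in $B$ for small $\ep$. By Lemma \ref{l.convex}, $\phi^\ep=(1-\lambda)\,\ep w(\cdot/\ep)+\lambda\chi$ has the required properties.
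\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hom}]
Fix $\om\in\widetilde\Om$ and a sequence $\ep_k\to0$, and let $u_k=u^{\ep_k}$. It suffices to show that $u^*\le\ol u\le u_*$.

\medskip
{\itshape Step 1: The initial data.}
Given $\delta>0$, choose a smooth $g$ with bounded derivatives such that $|g-u_0|\le\delta$. For a large constant $C_g$ and all $\ep\le1$,
\begin{equation}\label{barrier}
g-\delta-C_gt\le u^\ep\le g+\delta+C_gt.
\end{equation}
Indeed, the left side is a subsolution, so (M1) applies. The right side becomes a smooth strict supersolution for $t<T$ after adding $\eta\sqrt{1+|x|^2}+\eta/(T-t)$, with $0<\eta\le1$. The difference between $u^\ep$ and this supersolution cannot have a positive maximum, and we let $\eta\to0$. By \eqref{barrier}, $u^*$ and $u_*$ are bounded on strips and equal $u_0$ at $t=0$.

\medskip
{\itshape Step 2: The upper bound.}
For $0<s<t$ and $x,y\in\R^n$, Corollary \ref{c.upper} gives
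\[
u^*(x,t)\le u^*(y,s)+(t-s)\,\ol L\Big(\frac{x-y}{t-s}\Big).
\]
Let $s\downarrow0$ and minimize over $y$. By (V3), $u^*\le\ol u$.

\medskip
{\itshape Step 3: The lower bound.}
By (V3), it is enough to show that $u_*$ is a supersolution of \eqref{hom}. Otherwise there are a point $z_0$ with positive time component and a smooth $\phi$ such that $u_*-\phi$ has a strict local minimum, equal to $0$, at $z_0$, while $\phi_t+\ol H(D\phi)<0$ there.

Take $B$ and $\phi^\ep$ from Lemma \ref{l.test}. Shrink $B$ so that $\ol B\subset\{t>0\}$ and $u_*>\phi$ on $\partial B$. For a small $\delta>0$ and all large $k$, we have $u_k>\phi^{\ep_k}+\delta$ near $\partial B$. Replacing $u_k$ by $\max\{u_k,\phi^{\ep_k}+\delta\}$ in $B$ therefore gives a subsolution with the same initial data. By (M1), $u_k\ge\phi^{\ep_k}+\delta$ in $B$. Hence $u_*(z_0)\ge\phi(z_0)+\delta$, a contradiction.
\end{proof}

\section{Two formulae for the effective Hamiltonian}\label{s.form}

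It remains to deduce Theorems \ref{t.L} and \ref{t.cell}. They show in particular that $\ol H$ is the effective Hamiltonian of \cite{JST}.

\begin{proof}[Proof of Theorem \ref{t.L}]
Let $\ep_k\to0$ and $\zeta_k=(y_k,s_k)\to\zeta=(y,s)$, and set $u_k(z)=\ep_k\cL(z/\ep_k;\zeta_k/\ep_k)$. Since these sequences are arbitrary, it suffices to prove that $u^*=u_*=r\ol L(v)$ at $\zeta+r(v,1)$, for all $r>0$ and $v\in\R^n$.

If $q+\ol H(p)<0$, Lemma \ref{l.H}(i) provides an entire subsolution $w$ with slope $(p,q)$. By (M2), $u_k(z)\ge\ep_kw(z/\ep_k)-\ep_kw(\zeta_k/\ep_k)$. Hence the $u_k$ are locally uniformly bounded below, and $u_*(\zeta+r(v,1))\ge r(p\cdot v+q)$. The supremum of the right side over such $(p,q)$ is $r\ol L(v)$.

Next, apply Lemma \ref{l.one} with starting point $(y_k,s')$ and let $s'\downarrow s_k$. By (M2),
\begin{equation}\label{Lbound}
u_k(z)\le c_{\ep_k}(z-\zeta_k)\quad\text{for }t>s_k.
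\end{equation}
For $0<r'<r$, Corollary \ref{c.upper} in $U=\{t>s+r'/2\}$ and \eqref{Lbound} give
\[
u^*(\zeta+r(v,1))\le C_1r'(1+|v|^{\gamma'})+(r-r')\ol L(v).
\]
Letting $r'\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cell}]
Let $\ep_k\to0$ and $W_k=\ep_kw^{\ep_k}(\cdot/\ep_k)$. By (M3), $W_k$ is the largest bounded subsolution of
\begin{equation}\label{Weq}
W+W_t-\ep_k\tr\big(A(z/\ep_k)D^2W\big)+H(p+DW,z/\ep_k)=0\quad\text{in }\R^{n+1}.
\end{equation}
With $C_p=C_0(|p|^\gamma+1)$, we have
\begin{equation}\label{Wbound}
|W_k|\le C_p.
\end{equation}
Indeed, $-C_p$ is a subsolution, and the upper bound follows by testing with $\eta\sqrt{1+|z|^2}$ and letting $\eta\to0$. We must show that $W^*\le-\ol H(p)\le W_*$.

\medskip
{\itshape Step 1: The upper bound.}
Suppose that $M:=\sup W^*>\kappa>-\ol H(p)$ for some $\kappa$. Set $N=C_p+|\kappa|$ and $r=(M-\kappa)/(2N)$. Given $z_0=(x_0,t_0)$, define, for $t<t_0+r$,
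\[
u_k(x,t)=p\cdot x+\kappa t+\max\big\{W_k(x,t),\ \kappa+N(t_0+r-t)\big\}.
\]
This is a subsolution of $(E_{\ep_k})$. Where the first entry attains the maximum we have $W_k\ge\kappa$, and \eqref{Weq} gives the required inequality. The second entry gives an affine subsolution, because $\kappa-N+C_p\le0$.

Apply Corollary \ref{c.upper} between $z_0-r(v,1)$ and $z_0$. Since $\kappa+2Nr=M$, we obtain
\[
W^*(z_0)\le M-r\big(\kappa+p\cdot v-\ol L(v)\big).
\]
Optimizing over $v$ and $z_0$ gives $M\le M-r(\kappa+\ol H(p))<M$, which is impossible.

\medskip
{\itshape Step 2: The lower bound.}
Suppose that $\inf W_*<\kappa<-\ol H(p)$ for some $\kappa$. For small $\eta>0$, the function $W_*+\eta\sqrt{1+|z|^2}$ attains its minimum at a point $z_0$ with $W_*(z_0)<\kappa$. So there is a smooth $\phi$ with $|\nabla\phi(z_0)|\le\eta$ such that $W_*-\phi$ has a strict minimum, equal to $0$, at $z_0$.

If $\eta$ is small enough, Lemma \ref{l.test} applies to $\phi+p\cdot x+\kappa t$. Subtracting $p\cdot x+\kappa t$ from the resulting subsolutions, we get functions $\phi_k$ that converge uniformly to $\phi$ near $z_0$ and satisfy
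\[
\kappa+\partial_t\phi_k-\ep_k\tr\big(A(z/\ep_k)D^2\phi_k\big)+H(p+D\phi_k,z/\ep_k)\le0.
\]
Choose a small ball $B$ centered at $z_0$ and then a small $\delta>0$. For large $k$ we have $\phi_k+\delta<\kappa$ in $B$, so $\phi_k+\delta$ is a subsolution of \eqref{Weq} there. We also have $W_k>\phi_k+\delta$ near $\partial B$. Replacing $W_k$ by $\max\{W_k,\phi_k+\delta\}$ in $B$ gives a bounded subsolution, so $W_k\ge\phi_k+\delta$ in $B$. This contradicts $W_*(z_0)=\phi(z_0)$.
\end{proof}

\end{document}
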